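\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Splitting Algorithms for Group Testing: A Sharp Threshold for Finitely Divisible Items and Optimal Decoding Time under Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Group testing seeks $k$ defective items among $n$ by testing pools of items. Price, Scarlett and Tan gave fast non-adaptive splitting algorithms for items that may be tested at most $\gamma$ times and for noisy tests, and posed an open problem in each setting. We address both. (i) For $k=\Theta(n^\theta)$ with $\theta\ne\frac12$, and growing $\gamma=o(\log n)$, we show that $(1+\epsilon)\gamma k\max\{e^{-1}(n/k)^{1/\gamma},k^{1/\gamma}\}$ tests suffice, with decoding time sublinear in $n$ and at most $k^{4/3}n^{\epsilon}$. For $\theta<\frac12$ this meets the counting bound and saves a factor of $e$ over the best previous bound, which had $\Omega(n)$ decoding time. (ii) When each outcome is flipped independently with constant probability, we attain $O(k\log n)$ tests and $O(k\log n)$ decoding time simultaneously, for every $k$.
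\end{abstract}

\section{Introduction}

A group test reveals whether a pool of items contains a defective one. The two main costs of a scheme built from such tests are the number of tests and the time spent decoding their outcomes; see \cite{AJS} for a survey. For noiseless and unconstrained tests, non-adaptive binary splitting \cite{CN,PS} makes both costs $O(k\log n)$.

Price, Scarlett and Tan \cite{PST} extended splitting to constrained and noisy tests, and ended with two questions. Can the number of tests of the definite defectives (DD) algorithm for finitely divisible items be attained with sublinear decoding time? Can the noisy problem be decoded in time $O(k\log n)$? We answer the second question in full. We answer the first for growing $\gamma$, and in the sparse regime we use fewer tests than DD.

\subsection{Problem Setup}

The items are $[n]=\{1,\dots,n\}$, and $\Sc\subseteq[n]$ is the defective set, of known size $k$. A noiseless test is positive exactly when it contains an element of $\Sc$. All $T$ tests are chosen in advance. We use the \emph{for-each} criterion: $\Sc$ is arbitrary but fixed, the design is random, and the estimate $\Sh$ must equal $\Sc$ with probability tending to one. Logarithms are natural unless a base is shown.

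\subsubsection{Finitely Divisible Items}

Here the tests are noiseless, and no item may appear in more than $\gamma$ of them. We take $k=\Theta(n^\theta)$ for a constant $\theta\in(0,1)$, with $\gamma=\omega(1)$ and $\gamma=o(\log n)$.

\subsubsection{Noisy Setting}

Here the design is unconstrained, $k\in[n]$ is arbitrary, and the outcomes are flipped independently with a constant probability $p\in(0,\frac12)$.

\subsubsection{Computational Assumptions}

As in \cite{PST}, the decoder is a word-RAM that fetches one outcome in unit time. The random choices defining the design are stored in tables of size polynomial in $n$. Building these tables does not involve the outcomes and is not counted as decoding. We do not pursue low-storage variants.

\subsection{Related Work}

Table \ref{tab:div} lists results for finitely divisible items, a model studied by Gandikota et al.\ \cite{GGJZ}. Gebhard et al.\ \cite{Geb} gave the lower bound in the table and the bound for the DD algorithm of \cite{ABJ}. These differ by a factor of $e$ when $\theta<\frac12$, and the location of the threshold was left open in \cite{Geb}. Two results for \emph{unconstrained} tests are close to our approach. Coja-Oghlan et al.\ \cite{CGHL} reached the optimal number of tests in polynomial time by spatial coupling. Wang, Gabrys and Guruswami \cite{WGG} ran DD after a truncated splitting phase, attaining the rate of DD in time $O(k^2\log n)$ for $\theta<\frac12$.

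Table \ref{tab:noisy} lists results for noisy tests. Since \cite{PST}, Guruswami and Wang \cite{GW} have obtained $k\,\mathrm{poly}(\log n)$ time with $O(k\log n)$ tests in a very sparse regime, and Li and Mazumdar \cite{LM} have obtained time $O(k^{1+\epsilon})$ for $k=\Theta(n^\theta)$. The latter also reach $O(k\log n)$ time when false negatives are absent or have probability $k^{-\Omega(1)}$, and they state the symmetric case as open.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
Reference & Number of tests & Decoding time\\
\hline\hline
Lower bound \cite{Geb} & $(1-\epsilon)\gamma k\max\{e^{-1}(n/k)^{1/\gamma},k^{1/\gamma}\}$ & --\\
COMP \cite{GGJZ} & $\widetilde O(\gamma kn^{1/\gamma})$ & $\Omega(n)$\\
DD \cite{Geb} & $(1+\epsilon)\gamma k\max\{(n/k)^{1/\gamma},k^{1/\gamma}\}$ & $\Omega(n)$\\
Splitting \cite{PST} & $\widetilde O(\gamma kn^{1/\gamma})$ & $O(\gamma kn^{1/\gamma})$\\
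This paper, $\theta<\frac12$ & $(1+\epsilon)e^{-1}\gamma k(n/k)^{1/\gamma}$ & $O(n^\epsilon k^{4/3})$\\
This paper, $\theta>\frac12$ & $(1+\epsilon)\gamma k^{1+1/\gamma}$ & $O(n^\epsilon\max\{k,n/k^{2/3}\})$\\
\hline
\end{tabular}
\caption{Finitely divisible items. The term $k^{1/\gamma}$ in the lower bound assumes $\gamma\le(\log n)^{1-\Omega(1)}$, and $\widetilde O$ hides polylogarithmic factors.}\label{tab:div}
\end{table}

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
Reference & Number of tests & Decoding time\\
\hline\hline
GROTESQUE \cite{Cai} & $O(k\log k\log n)$ & $O(k(\log n+\log^2k))$\\
Bit-mixing coding \cite{BMC} & $O(k\log n)$ & $O(k^2\log k\log n)$\\
Splitting \cite{PST} & $O(k\log n)$ & $O((k\log\frac nk)^{1+\epsilon})$\\
\cite{GW}, for $\log k\le(\log n)^{1-\Omega(1)}$ & $O(k\log n)$ & $k\,\mathrm{poly}(\log n)$\\
\cite{LM}, for $k=\Theta(n^\theta)$ & $O(k\log n)$ & $O(k^{1+\epsilon})$\\
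This paper & $O(k\log n)$ & $O(k\log n)$\\
\hline
\end{tabular}
\caption{Exact recovery under symmetric noise.}\label{tab:noisy}
\end{table}

\subsection{Overview of the Splitting Approach}

A splitting design puts the items at the leaves of a tree. Each node is sent to a random test, together with all items below it. The decoder descends from the top and abandons a branch when its tests indicate that it has no defective item.

This has two weaknesses. First, nearby leaves share most of their tests. Separating them takes further tests, which consume a $\theta$ fraction of the budget $\gamma$ in \cite{PST}. Second, under noise some defective branch will typically see $\Omega(\log k)$ consecutive false negatives. Guarding against this at every node costs a factor of $k^{\epsilon}$ in time.

\subsection{Summary of Results}

The formal statements are Theorems \ref{thm:div} and \ref{thm:noisy}.
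\begin{itemize}
\item \textbf{Finitely divisible items.} For $\theta\ne\frac12$ we meet the lower bound in Table \ref{tab:div}, including its constant, with sublinear decoding time. For $\theta\ge\frac35$ the time is $O(kn^\epsilon)$. For every $\theta$ we also obtain a trade-off between tests and time.
\item \textbf{Noisy setting.} For any constant $c$, we use $O(k\log n)$ tests, err with probability $O(n^{-c})$, and decode in time $O(k\log n)$.
\end{itemize}
At $\theta=\frac12$ we attain only the optimal exponent, namely $\gamma kn^{(1/2+\epsilon)/\gamma}$ tests, and we do not treat constant $\gamma$. The result of \cite{PST} for size-constrained tests already has an order-optimal number of tests and matching decoding time, and we do not revisit it.

\section{Algorithm for Finitely Divisible Items}

The design departs from that of \cite{PST} in three ways.
\begin{itemize}
\item Each item lies in \emph{two} shallow trees, which are searched separately. The results are joined on a common key, and neighbors in one tree are typically unrelated in the other. Recovering an index from its parts appears in \cite{NPR}, and linking parts by a shared hash in \cite{GW}.
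\item Many non-defective items are allowed to have only positive tests. As in \cite{WGG}, the last step is DD on a short list.
\item For $\theta<\frac12$, those items can far outnumber the defectives, so the list must be pruned first. We adapt the spatial coupling and iterative clean-up of \cite{CGHL} for this purpose.
\end{itemize}

\subsection{Description of the Algorithm}

The design has a main parameter $B>1$ and a small constant $\sigma>0$. Set
\begin{equation}
\ell=\gamma^2,\qquad \kappa=\Big(1+\frac1\gamma\Big)\frac k\ell,\qquad W=\lceil B\gamma\kappa\rceil,\qquad b=\lceil B\rceil.
\end{equation}
Let $h$ be the largest integer with $B^{\gamma-2h}\ge k^{1/3}n^\sigma$, and set
\begin{equation}
g=\gamma-2h,\qquad K=\Big\lceil\max\Big\{kn^\sigma,\frac{n}{\ell b^{2h}}\Big\}\Big\rceil,\qquad n'=\ell Kb^{2h}.
\end{equation}
We add non-defective dummy items until there are $n'$ items, and treat them like the others from then on. Each item receives a label $(i,a,y,z)\in[\ell]\times[K]\times[b^h]\times[b^h]$. We call $i$ its \emph{class}, $(i,a)$ its \emph{key}, $(i,a,y)$ its \emph{left half}, and $(i,a,z)$ its \emph{right half}. Left and right halves are regarded as different objects. Algorithm \ref{alg:divtest} places each item in exactly $\gamma$ tests, all in different blocks.

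\begin{algorithm}[ht]
\caption{Test design for $\gamma$-divisible items}\label{alg:divtest}
\begin{algorithmic}[1]
\STATE Assign the labels by a uniformly random bijection.
\STATE For each class, form $K$ left trees and $K$ right trees, all complete $b$-ary trees of depth $h$.
\STATE Attach each left half independently to a uniformly random leaf among the left trees of its class. Do the same on the right.
\STATE Give each item one node in each of $\gamma$ \emph{layers}. Layers $1,\dots,h$ hold the non-root nodes on the path to its left half, and layers $h+1,\dots,2h$ those on the path to its right half. The last $g$ layers hold \emph{private} nodes belonging to this item alone.
\STATE Form $\ell+\gamma-1$ \emph{blocks} of $W$ tests each. Independently place each node of class $i$ and layer $j$, with all of its items, in a uniformly random test of block $i+j-1$.
\end{algorithmic}
\end{algorithm}

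A node is \emph{positive} if its test is, and a half is positive if all $h$ of its nodes are. An item with two positive halves is a \emph{survivor}. The set $\PD$ of \emph{possibly defective} items consists of those with $\gamma$ positive tests. An item of $\PD$ is \emph{isolated} if no other item of $\PD$ uses either of its trees, and $I$ denotes the set of isolated items. The decoder is Algorithm \ref{alg:divdec}, in which $\alpha>0$ is a small constant and pruning is optional.

\begin{algorithm}[ht]
\caption{Decoder for $\gamma$-divisible items}\label{alg:divdec}
\begin{algorithmic}[1]
\STATE Search every tree from its root, stopping at negative nodes, and collect the positive halves.
\STATE Join the positive halves by key to list the survivors. Read their private tests to obtain $\PD$, and set $\Lc=\PD$.
\IF{pruning is used}
\STATE \emph{Sweep:} for $i=1,\dots,\ell$, let $A_i$ consist of the class-$i$ items of $I$ with at most $2\alpha\gamma$ tests that contain an item of $A_1\cup\dots\cup A_{i-1}$. Set $E_0=\bigcup_iA_i$.
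\STATE \emph{Clean-up:} for $t=1,\dots,\tau$, where $\tau=2\lceil\log_2k\rceil+1$, let $E_t$ consist of the $x\in I$ with at least $2\alpha\gamma$ tests that contain no item of $E_{t-1}\setminus\{x\}$.
\STATE Set $\Lc=E_\tau\cup(\PD\setminus I)$.
\ENDIF
\STATE \emph{DD step:} return the items of $\Lc$ that have a test containing no other item of $\Lc$.
\end{algorithmic}
\end{algorithm}

\subsection{Algorithmic Guarantees}

\begin{theorem}\label{thm:div}
Fix $\theta,\epsilon\in(0,1)$. Let $k=\Theta(n^\theta)$, $\gamma=\omega(1)$ and $\gamma=o(\log n)$, and consider any of the following cases:
\begin{enumerate}
\item[(i)] $\theta<\frac12$, $B=e^{\epsilon-1}(n/k)^{1/\gamma}$ and $\nu=1-\theta$, with pruning;
\item[(ii)] $\theta>\frac12$, $B=e^{\epsilon}k^{1/\gamma}$ and $\nu=\theta$, without pruning;
\item[(iii)] $B=n^{\nu/\gamma}$ for a constant $\nu\in(\max\{\theta,1-\theta\},1]$, without pruning.
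\end{enumerate}
The design uses $T=(1+o(1))\gamma kB$ tests. There are constants $\sigma,\alpha>0$ such that, for every $\Sc$ of size $k$, the following hold with probability $1-e^{-\Omega(\gamma)}$:
\begin{itemize}
\item $\Sh=\Sc$;
\item decoding takes time $O\big(n^\epsilon\max\{k,\,k^{1/3}n^{1-\nu}\}\big)$.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:div}. The exponent $\frac13$ arises as follows. A defective item is missed only if its left, right and private tests are all obscured. The tree structure allows each of these three events a probability of about $B^{-g}$, so we take $B^{3g}$ slightly larger than $k$.

Case (i) is sharp by the counting bound of \cite{Geb}. At most $\gamma k$ tests are positive, so $T\ge\gamma k$ tests have at most $(eT/(\gamma k))^{\gamma k}$ outcome sequences, whereas there are at least $(n/k)^k$ defective sets. With at most $e^{-1-\epsilon}\gamma k(n/k)^{1/\gamma}$ tests, a uniformly random $\Sc$ is therefore recovered with probability at most $e^{-\epsilon\gamma k}$, even adaptively. Thus, for $\theta<\frac12$, the threshold is $e^{-1}\gamma k(n/k)^{1/\gamma}$ with or without adaptivity. Case (ii) is sharp for $\gamma\le(\log n)^{1-\Omega(1)}$, since non-adaptive designs with at most $(1-\epsilon)\gamma k^{1+1/\gamma}$ tests then fail with high probability \cite{Geb}. In both cases the decoding time is $O(n^\epsilon\max\{k,n^{2/3}\})$, which is sublinear for small $\epsilon$.

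Case (iii) gives time $O(kn^\epsilon)$ for any $\nu>\max\{\theta,1-\frac23\theta\}$. So even with nearly linear decoding time, the factor $n^{1/\gamma}$ in the test count of \cite{PST} improves to $n^{\nu/\gamma}$ with $\nu<1$, for every $\theta$.

\section{Algorithm for the Noisy Setting}

The decoder of \cite{PST} looks far down the tree at every node, because it cannot tell where a defective item has been lost. Our main addition is a \emph{completeness check}: a family of tests that reveals, in linear time and with polynomially small error probability, whether any defective item is still missing. Each item follows a random walk on an expander, and the Viterbi algorithm \cite{Vit} looks for a walk that the known defectives do not explain. (A different trellis, whose states are partial outcome vectors, is used for group testing in \cite{LPC}.) The check lets us combine three known ideas.
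\begin{itemize}
\item The items are hashed into bins with logarithmically many defectives, as in \cite{LNNT,LM}.
\item A quick decoder, in the style of \cite{Cai,BMC}, solves all but a polylogarithmically small fraction of the bins.
\item On the bins that fail the check, we run a tree search with look-ahead in the style of \cite{PST}, increasing the look-ahead until the check is passed.
\end{itemize}

\subsection{Description of the Algorithm}

By padding, assume $n=2^L$. The constants are an even integer $s\ge4$ and small numbers $\lambda,q>0$. Every test below is repeated $O(1)$ times and replaced by the majority outcome, so outcomes are flipped independently with probability at most $q$. Set
\begin{equation}
M=\lceil k/L\rceil,\qquad m=\min\{k,(s+2)L\},\qquad w=\lceil\sqrt L\rceil,
\end{equation}
so that $Mm=O(k)$. In this setting, $W$ is the least perfect square with $W\ge m/q$, and a \emph{layer} is a set of $W$ tests. We use two published constructions.
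\begin{itemize}
\item \emph{Codes} \cite{Spi}. There is an absolute constant $\beta>0$ and, for each $L$, a code $\mathrm{Enc}:\{0,1\}^L\to\{0,1\}^{L'}$ with $L'=O(L)$ whose decoder corrects any $\beta L'$ errors in time $O(L)$. We stop this decoder at its time bound on all inputs.
\item \emph{Expanders} \cite{GG}, \cite[Thm.~8.2]{HLW}. For every perfect square $W$, there is an $8$-regular multigraph on $W$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2$. A suitable power is a $d$-regular multigraph $H$ on $[W]$, with $d$ depending only on $\lambda$, whose transition matrix has all nontrivial eigenvalues in $[-\lambda,\lambda]$.
\end{itemize}
Algorithm \ref{alg:noisytest} gives the design. All of its random choices are uniform and independent.

\begin{algorithm}[ht]
\caption{Test design for the noisy setting}\label{alg:noisytest}
\begin{algorithmic}[1]
\STATE Assign each item to a random one of $M$ \emph{bins}. For each bin, form the following tests from the items of that bin only.
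\STATE \emph{Verification tests:} in each of $L$ layers, place each item in a random test.
\STATE \emph{Quick tests:} in each of $2s+6$ \emph{trials}, assign each item to a random one of $mw$ \emph{buckets}. In each of $w$ occupancy layers, place each bucket in a random test. In each of $L'$ code layers $j$, choose a random test for each bucket, and place in it the items $x$ of the bucket with $\mathrm{Enc}(x)_j=1$.
\STATE \emph{Walk tests:} form $L$ layers. For each item, draw a random walk $v_1,\dots,v_L$ on $H$ with a random start, and place the item in test $v_j$ of layer $j$.
\STATE \emph{Tree tests:} form $L$ layers, and take the binary tree with leaves $[n]$. Place each node at depth $j\in[L]$ in a random test of layer $j$.
\end{algorithmic}
\end{algorithm}

Fix a bin. An item is \emph{verified} if it lies in the bin and at least $L/2$ of its verification tests are positive; this takes $O(L)$ time to decide. The decoder, Algorithm \ref{alg:noisydec}, has three subroutines.

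\textsc{Quick}. In each trial, mark the buckets with at least $w/2$ positive occupancy tests. If at most $m$ are marked, decode the $L'$ code outcomes of each marked bucket to obtain a candidate. Return the set of verified candidates from all trials.

\textsc{Check}$(X)$. Call a walk test \emph{unexplained} if it is positive and contains no item of $X$. Let $\omega_j(v)$ indicate that test $v$ of layer $j$ is unexplained. Compute $V_1=\omega_1$ and
\[
V_j(v)=\omega_j(v)+\max_{u\sim v}V_{j-1}(u),
\]
where $u$ ranges over the neighbors of $v$ in $H$. Accept if $\max_vV_L(v)<L/2$, that is, if every walk meets fewer than $L/2$ unexplained tests.

\textsc{Search}$(r)$. Start with a list containing the root. While at least $r$ levels remain, replace each listed node $v$ by those descendants $v'$, $r$ levels below it, for which at least half of the $r$ nodes after $v$ on the path to $v'$ have positive tests. Abort and return $\emptyset$ if the list exceeds $m2^r$ nodes. Otherwise, return the verified leaves below the final list.

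\begin{algorithm}[ht]
\caption{Decoder for the noisy setting}\label{alg:noisydec}
\begin{algorithmic}[1]
\FOR{each bin}
\STATE Let $X$ be the output of \textsc{Quick}, and set $r=1$.
\WHILE{\textsc{Check}$(X)$ rejects and $r\le L+1$}
\STATE Let $X$ be the output of \textsc{Search}$(r)$, and increase $r$ by one.
\ENDWHILE
\ENDFOR
\STATE Return the union $\Sh$ of the final sets $X$.
\end{algorithmic}
\end{algorithm}

\subsection{Algorithmic Guarantees}

\begin{theorem}\label{thm:noisy}
Fix $p\in(0,\frac12)$ and $c>0$. There are constants $s,\lambda,q$ such that the design uses $O(k\log n)$ tests and, for every $k\in[n]$ and every $\Sc$ of size $k$:
\begin{itemize}
\item $\Sh=\Sc$ with probability $1-O(n^{-c})$;
\item decoding takes time $O(k\log n)$, both in expectation and with probability $1-O((k\log n)^{-c})$.
\end{itemize}
The implied constants depend only on $p$ and $c$.
\end{theorem}

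The proof is in Appendix \ref{app:noisy}. Any reliable decoder must fetch $\Omega(\log\binom nk)$ outcomes, so both costs are order-optimal for $k\le n^{1-\Omega(1)}$. Compared with \cite[Thm.~4.1]{PST}, the exponent $1+\epsilon$ in the decoding time becomes $1$, and the probability of a wrong answer is polynomially small in $n$ rather than in $k\log\frac nk$.

\section{Conclusion}

Symmetric noise costs only a constant factor in both tests and decoding time, and the sharp test threshold for finitely divisible items is compatible with sublinear decoding. For finitely divisible items, it remains to reach the threshold in time $k^{1+o(1)}$ when $\theta<\frac35$, and to settle the cases $\theta=\frac12$ and $\gamma=O(1)$. In the noisy setting our constants are large, and it would be interesting to know how far they can be reduced.

\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{thm:div} (Finitely Divisible Items)}\label{app:div}

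Take $\sigma=\min\{\epsilon,\theta\}/4$ and $D=\lceil2/\sigma\rceil$, and let $n$ be large. In all three cases $B^\gamma=n^{\nu+o(1)}$. The assumptions on $\gamma$ give $B\to\infty$, $B=n^{o(1)}$, and $C^\gamma=n^{o(1)}$ for every constant $C>0$. Since $\theta/3+\sigma<\theta\le\nu$, we have $h\ge1$. Moreover,
\begin{equation}\label{eq:par}
b^h=B^hn^{o(1)},\qquad B^g=k^{1/3}n^{\sigma+o(1)},\qquad K=n^{\sigma+o(1)}\max\{k,k^{1/3}n^{1-\nu}\}.
\end{equation}

We identify non-defective items with their labels. A half or a node is \emph{defective} if it belongs to a defective item. A test of a defective item is \emph{shared} if it contains another defective item. We reveal the design in three stages.
\begin{itemize}
\item $\Fc_0$ consists of the labels of the defective items, the leaves of the defective halves, and the tests of the defective nodes. It determines all outcomes.
\item $\Fc_1$ adds the leaves of all halves and whether each tree node is positive. It determines the survivors.
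\item $\Fc_2$ adds whether each private node is positive. It determines $\PD$ and $I$.
\end{itemize}
Because nodes are placed independently, we have the following property.
\begin{quote}
$(\ast)$ Given $\Fc_2$, the tests of the positive non-defective nodes are independent, and each is uniform among the positive tests of its block.
\end{quote}
A block is used by at most $\gamma$ classes. Hence a set of items with at most $\kappa$ in each class occupies at most $\gamma\kappa\le W/B$ tests in each block.

\subsection{Placement of the Defective Items}

\begin{lemma}[Typical Placements]\label{lem:G0}
The following event $\Gc_0$, which is determined by $\Fc_0$, has probability $1-n^{-\Omega(1)}$.
\begin{enumerate}
\item[(a)] Each class has at most $\kappa$ defectives, and each key and each tree is used by at most $D$ defectives.
\item[(b)] At most $kn^{-\sigma/2}$ defectives share a tree with another defective.
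\item[(c)] Every block has at least $k/(2\ell)$ positive tests.
\item[(d)] No non-defective item with two defective halves uses the same two trees as a defective item.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chernoff bound for the hypergeometric distribution, every class has between $0.9k/\ell$ and $\kappa$ defectives, except with probability $\exp(-n^{\theta-o(1)})$.

Reveal the labels and leaves of at most $D$ defectives. A further defective then has a specified key with probability at most $2/K$. It also uses a specified tree with probability at most $2/K$: its half on that side has already been revealed with probability at most $Db^h/(n'-D)\le1/K$, and otherwise its tree is uniform within its class. So the probability that some $D+1$ defectives share a key or a tree is at most $3k(2k/K)^D=O(1/n)$. This proves (a). The expected number of defectives counted in (b) is at most $4k^2/K\le4kn^{-\sigma}$, and Markov's inequality gives (b).

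For (c), condition on labels and leaves satisfying these bounds. Each class has at least $0.8k/\ell$ distinct defective nodes in each layer, and each block receives some layer of some class. When these nodes are placed in turn, each avoids the tests of the earlier ones with probability at least $1-1/B$. A Chernoff bound and a union bound over blocks give (c).

For (d), condition on the labels only, with at most $D$ defectives per key. Let $N$ count the ordered pairs of distinct defectives with equal keys, so that $\E N\le2k^2/K$. At most $N$ non-defective items $x'$ have two defective halves. For each $x'$, at most $D$ defectives have a half in common with it, and each of them matches its other tree with probability $1/K$. Any other defective matches both trees with probability at most $K^{-2}$. The resulting failure probability is at most $(2k^2/K)(D/K+k/K^2)=O(n^{-2\sigma})$.
\end{proof}

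\begin{lemma}[Revealing One More Half]\label{lem:path}
Suppose that the leaves and tests of some halves, and the tests of some private nodes, have been revealed. Let $U$ be a set of tests determined by this information, with at most $W/B$ tests per block. Condition on the tree of a further half, and suppose that at most $t$ revealed halves are attached to that tree. For any set $J$ of its layers, the probability that all its tests in $J$ lie in $U$ is at most $((t+1)/B)^{|J|}$. For constant $t$, this is at most $n^{o(1)}B^{-|J|}$.
\end{lemma}

\begin{proof}
Reveal the path and its tests from the root down. At each step, the next node is a previously revealed one with conditional probability at most $t/b\le t/B$. Otherwise its test is uniform in its block, and lies in $U$ with probability at most $1/B$.
\end{proof}

\begin{lemma}[Shared Tests]\label{lem:shared}
For every $x\in\Sc$ and $J\subseteq[\gamma]$, the probability that $\Gc_0$ holds and all tests of $x$ in the layers $J$ are shared is at most $2B^{-|J|}$.
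\end{lemma}

\begin{proof}
Reveal the other $k-1$ defectives, and let $U$ be the set of their tests. We may assume that they satisfy Lemma \ref{lem:G0}(a), since otherwise $\Gc_0$ fails. The label of $x$ is uniform among at least $n'/2$ possibilities. Call a half of $x$ \emph{old} if it has been revealed. There are three exceptional cases:
\begin{itemize}
\item both halves are old, with probability at most $2kD/n'\le2Dn^{-\sigma}B^{-2h}$;
\item exactly one half is old, with probability at most $4kb^h/n'\le4n^{-\sigma}B^{-h}$;
\item neither half is old, but $x$ shares a tree with another defective, with probability at most $2k/K\le2n^{-\sigma}$.
\end{itemize}
Apply Lemma \ref{lem:path} with $t=D$ to each half that is not old, and note that each private test lies in $U$ with probability at most $1/B$. The exceptional cases contribute at most $n^{-\sigma+o(1)}B^{-|J|}$ in total. In the remaining case Lemma \ref{lem:path} applies with $t=0$, and the contribution is at most $B^{-|J|}$.
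\end{proof}

\subsection{Analysis of the Tree Search}

Let $\xi\in(0,\sigma/2]$ be a constant, taken small enough for Lemma \ref{lem:G2} below.

\begin{lemma}[Survivors]\label{lem:G1}
Let $\Gc_1$ be the event, determined by $\Fc_1$, that $\Gc_0$ and the following hold.
\begin{enumerate}
\item[(a)] Each key and each tree has at most $n^\xi$ positive halves.
\item[(b)] No non-defective survivor uses the same two trees as a defective item.
\item[(c)] The tree search visits at most $Kn^\xi$ nodes.
\end{enumerate}
Then $\PP[\Gc_1]=1-n^{-\Omega(1)}$.
\end{lemma}

\begin{proof}
Condition on $\Fc_0$, assume $\Gc_0$, and let $U$ be the set of positive tests.

(a) A key or tree has at most $2D$ defective halves. Let $Z$ count its positive non-defective halves, and let $t=\lceil3/\xi\rceil$. A key has $2b^h$ halves. A tree has $Kb^h$ potential halves, each attached to it with probability $1/K$. Revealing $t$ distinct halves in turn and using Lemma \ref{lem:path}, we get in either case
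\[
\E[Z(Z-1)\cdots(Z-t+1)]\le\Big(2b^h\Big(\frac{D+t}{B}\Big)^h\Big)^t=n^{o(1)}.
\]
Hence $\PP[Z\ge n^\xi/2]\le n^{-3+o(1)}$. Take a union bound over the $3\ell K\le n^2$ keys and trees.

(b) Fix a defective $x$, and count the non-defective survivors using both of its trees. None has two defective halves, by Lemma \ref{lem:G0}(d). A given non-defective half is attached to the relevant tree of $x$ and is positive with probability at most $\pi=n^{o(1)}B^{-h}/K$, and the two sides are independent. At most $2Db^h$ items have a defective half in a tree of $x$, and the class of $x$ has $Kb^{2h}$ items. The expected count is thus at most $2Db^h\pi+Kb^{2h}\pi^2=n^{o(1)}/K$. The sum over $x$ is at most $n^{-\sigma+o(1)}$.

(c) A node has at most $D$ defective children. Its other children are positive with probability at most $1/B$ each, independently of the nodes above them. Since $b/B\le2$, the expected number of visits in a tree is at most $1+b(D+2)^{h+1}=n^{o(1)}$. There are $2\ell K$ trees, and Markov's inequality applies.
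\end{proof}

On $\Gc_1$ there are at most $\ell Kn^{2\xi}$ survivors, and each tree is used by at most $n^{2\xi}$ of them. Given $\Fc_1$, the non-defective survivors enter $\PD$ independently, each with probability at most $B^{-g}$.

\begin{lemma}[List Sizes]\label{lem:G2}
For small enough $\xi$, there is a constant $\zeta>0$ such that the following event $\Gc_2$, determined by $\Fc_2$, has probability $1-n^{-\Omega(1)}$: the event $\Gc_1$ holds, and
\[
|\PD\setminus I|\le kn^{-\zeta}\ \text{ in case (i)},\qquad |\PD\setminus\Sc|\le kn^{-\zeta}\ \text{ in cases (ii) and (iii)}.
\]
\end{lemma}

\begin{proof}
Condition on $\Fc_1$ and assume $\Gc_1$. By \eqref{eq:par},
\[
\E|\PD\setminus\Sc|\le\ell Kn^{2\xi}B^{-g}=n^{2\xi+o(1)}\max\{k^{2/3},n^{1-\nu}\}.
\]
In cases (ii) and (iii) we have $1-\nu<\theta$, so this is $kn^{-\Omega(1)}$ for small $\xi$. In case (i) we have $n^{1-\nu}=\Theta(k)$. The expected number of pairs in $\PD$ that share a tree and are not both defective is then at most
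\[
\big(k+\ell Kn^{2\xi}B^{-g}\big)\cdot2n^{2\xi}B^{-g}=kn^{4\xi+o(1)}B^{-g},
\]
which is again $kn^{-\Omega(1)}$ for small $\xi$. Defectives sharing a tree with each other are bounded by Lemma \ref{lem:G0}(b). Markov's inequality completes the proof.
\end{proof}

\subsection{Analysis of the DD Step}

Define $\Lc^*=\Sc\cup(\PD\setminus I)$ in case (i), and $\Lc^*=\PD$ otherwise. This set is determined by $\Fc_2$, and $|\Lc^*\setminus\Sc|\le kn^{-\zeta}$ on $\Gc_2$. The next subsection shows that pruning produces $\Lc^*$ in case (i).

\begin{lemma}[DD Step]\label{lem:DD}
The DD step applied to $\Lc^*$ returns $\Sc$ with probability at least $1-6kB^{-\gamma}-n^{-\Omega(1)}$.
\end{lemma}

\begin{proof}
Since $\Sc\subseteq\Lc^*\subseteq\PD$, every test of an item of $\Lc^*$ contains a defective member of $\Lc^*$. So no non-defective item is returned.

Fix $x\in\Sc$. Call a layer \emph{open} if the test of $x$ in that layer is not shared and the node of $x$ belongs to no non-defective item of $\PD$. The set of open layers is determined by $\Fc_2$; let $u$ be its size. In an open layer, another item of $\Lc^*$ can enter the test of $x$ only through a non-defective node of an item of $\Lc^*\setminus\Sc$. On $\Gc_2$, each block has at most $kn^{-\zeta}$ such nodes. By $(\ast)$ and Lemma \ref{lem:G0}(c), this happens with conditional probability at most $\varphi=2\ell n^{-\zeta}$. Different layers of $x$ use different blocks, so these events are independent. Hence, on $\Gc_2$,
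\[
\PP[x\text{ is missed}\mid\Fc_2]\le\varphi^u.
\]

Let $u_1,u_2,u_3$ count the unshared tests of $x$ in its left, right and private layers. Let $R_1$ and $R_2$ indicate that a non-defective item of $\PD$ uses the left and right tree of $x$, respectively. Then $u\ge(1-R_1)u_1+(1-R_2)u_2+u_3$, so
\[
\varphi^u\le(\varphi^{u_1}+R_1)(\varphi^{u_2}+R_2)\varphi^{u_3}.
\]
Given $\Fc_1$, on $\Gc_1$, each $R_i$ has mean at most $\psi=n^{2\xi}B^{-g}$. They are also independent, because Lemma \ref{lem:G1}(b) shows that they concern disjoint sets of survivors. Therefore
\begin{equation}\label{eq:miss}
\PP[\Gc_2,\ x\text{ is missed}]\le\E\big[\mathbf 1_{\Gc_0}(\varphi^{u_1}+\psi)(\varphi^{u_2}+\psi)\varphi^{u_3}\big].
\end{equation}
For a set $\Sigma$ of layers, let $u_\Sigma$ count the unshared tests of $x$ in $\Sigma$. Summing Lemma \ref{lem:shared} over the possible sets $J\subseteq\Sigma$ of shared layers gives
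\[
\E[\mathbf 1_{\Gc_0}\varphi^{u_\Sigma}]\le2(B^{-1}+\varphi)^{|\Sigma|}\le3B^{-|\Sigma|},
\]
since $\gamma B\varphi\to0$. Expanding \eqref{eq:miss}, we bound it by
\[
3(B^{-h}+\psi)^2B^{-g}\le6B^{-\gamma}+6n^{4\xi}B^{-3g}\le6B^{-\gamma}+6n^{-\sigma}/k,
\]
where we used $B^{3g}\ge kn^{3\sigma}$ and $\xi\le\sigma/2$. Now sum over $x\in\Sc$.
\end{proof}

\subsection{Analysis of the Pruning Steps}

This subsection concerns case (i), where \eqref{eq:par} shows that the second term defines $K$, so that $n'\le2n$. Choose $\alpha>0$ so small that
\begin{equation}\label{eq:alpha}
4\alpha\log\frac e{2\alpha}<\frac\epsilon4\qquad\text{and}\qquad(1-\theta)(1-3\alpha)>\theta.
\end{equation}
Put $\delta=e^{-\epsilon\gamma/4}$ and $m^*=2\ell\delta k/\alpha$. Then $(eB)^{-\gamma}=\delta^4k/n$, and $m^*\le\min\{\kappa,e^{-\epsilon\gamma/5}k\}$ for large $n$.

Let $F=I\setminus\Sc$, let $F_i$ be its class-$i$ part, and let $P_{ij}$ be the number of positive tests in block $i+j-1$. By isolation, all nodes of items in $F$ are non-defective, and no two items of $F$ have a node in common. So by $(\ast)$, all tests of all items in $F$ are independent given $\Fc_2$.

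\begin{lemma}[Conditions for Pruning]\label{lem:G3}
Let $\Gc_3$ be the event, determined by $\Fc_2$, that $\Gc_2$ and the following hold.
\begin{enumerate}
\item[(a)] Every defective has at least $3\alpha\gamma$ unshared tests.
\item[(b)] At most $\delta k$ defectives have more than $\alpha\gamma$ shared tests.
\item[(c)] $|F_i|\le\frac{2n}{\delta\ell}\prod_{j=1}^\gamma\frac{P_{ij}}W$ for every class $i$.
\end{enumerate}
Then $\PP[\Gc_3]=1-e^{-\Omega(\gamma)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shared} and \eqref{eq:alpha}, the probability that $\Gc_0$ holds and (a) fails is at most $k2^{\gamma+1}B^{-(1-3\alpha)\gamma}=n^{-\Omega(1)}$. Similarly, the count in (b), restricted to $\Gc_0$, has mean at most $k2^{\gamma+1}B^{-\alpha\gamma}\le\delta^2k$, since $B\to\infty$. Finally, given $\Fc_0$ and all leaves, a class-$i$ item with no defective node lies in $\PD$ with probability $\prod_jP_{ij}/W$, and the class has at most $2n/\ell$ items. Markov's inequality gives (b) and (c) at a further cost of $(\ell+1)\delta$ in probability.
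\end{proof}

From now on we condition on $\Fc_2$ and assume $\Gc_3$. Write $f_t=|E_t\cap F|$ and $m_t=|(\Sc\cap I)\setminus E_t|$ for the two kinds of error.

\begin{lemma}[Sweep]\label{lem:sweep}
With probability at least $1-\ell\delta$, we have $f_0\le\ell\delta k$ and $m_0\le m^*$.
\end{lemma}

\begin{proof}
We show inductively that $|A_i\cap F|\le\delta k$. Reveal the tests of $F_1,\dots,F_{i-1}$. This determines $A_{<i}=A_1\cup\dots\cup A_{i-1}$ and its tests. Suppose that the bound holds for the earlier classes.

First count the defectives of classes at most $i$ that the sweep omits. Such an item is not isolated, or has more than $\alpha\gamma$ shared tests, or has more than $\alpha\gamma$ unshared tests that contain an item of $A_{<i}\cap F$. The items of $A_{<i}\cap F$ occupy at most $\gamma\ell\delta k$ tests, and a test is unshared for at most one defective. So the count is at most
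\begin{equation}\label{eq:omit}
kn^{-\zeta}+\delta k+\ell\delta k/\alpha\le m^*\le\kappa.
\end{equation}

Call a positive test \emph{fresh} if it contains no item of $A_{<i}$. A fresh test of block $i+j-1$ contains either a defective of one of the classes $i,\dots,i+j-1$ or an omitted defective of an earlier class. That block therefore has at most $(j+1)\kappa$ fresh tests.

Let $u=\lfloor2\alpha\gamma\rfloor$. An item of $F_i$ enters $A_i$ only if its tests are fresh outside some set $J$ of $u$ layers. Using $(\ast)$, Lemma \ref{lem:G3}(c), and $P_{ij}\le\gamma\kappa\le W/B$, we obtain
\[
\E|A_i\cap F|\le|F_i|\sum_{|J|=u}\prod_{j\notin J}\frac{(j+1)\kappa}{P_{ij}}\le\frac{2n}{\delta\ell}B^{-\gamma}\sum_{|J|=u}\prod_{j\notin J}\frac{j+1}\gamma.
\]
By Stirling's formula and \eqref{eq:alpha}, the last sum is at most
\[
\binom\gamma u\frac{\gamma^u}{u!}\cdot\frac{(\gamma+1)!}{\gamma^\gamma}\le\Big(\frac{e\gamma}u\Big)^{2u}e^{-\gamma+o(\gamma)}\le\frac{e^{-\gamma}}\delta.
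\]
This is where the factor $e$ is gained. It follows that $\E|A_i\cap F|\le2\delta^2k/\ell\le\delta^2k$. By Markov's inequality, each step of the induction fails with probability at most $\delta$. The bound on $m_0$ is \eqref{eq:omit} with $i=\ell$.
\end{proof}

Say that $Q\subseteq\Sc$ \emph{covers} $x\in F$ if at least $\alpha\gamma$ tests of $x$ contain an item of $Q$.

\begin{lemma}[Expansion]\label{lem:exp}
With probability $1-e^{-\Omega(\gamma)}$, the set $\Sc\setminus I$ covers no item of $F$, and every $Q\subseteq\Sc$ with $|Q|\le m^*$ covers at most $\alpha|Q|/2$ items of $F$.
\end{lemma}

\begin{proof}
The empty set covers nothing. Fix $Q$ of size $m\in[1,m^*]$, and let $\mu=m/k\le e^{-\epsilon\gamma/5}$. By $(\ast)$ and Lemma \ref{lem:G0}(c), the items of $F$ are covered independently, each with probability at most
\[
2^\gamma(2\ell\mu)^{\alpha\gamma}\le\mu^{\alpha\gamma/2}.
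\]
For $Q=\Sc\setminus I$ we have $\mu\le n^{-\zeta}$, so this is $n^{-\omega(1)}$, and the first claim follows.

Lemma \ref{lem:G3}(c) gives $|F|\le2nB^{-\gamma}/\delta\le e^\gamma k\le k\mu^{-5/\epsilon}$. Let $t=\lfloor\alpha m/2\rfloor+1$. The probability that some $Q$ of size $m$ covers $t$ items is at most
\[
\binom km\binom{|F|}t\mu^{\alpha\gamma t/2}
\le\Big[\Big(\frac e\mu\Big)^{2/\alpha}\cdot\frac{2e}\alpha\mu^{-1-5/\epsilon}\cdot\mu^{\alpha\gamma/2}\Big]^t
\le\mu^{\alpha\gamma t/4}\le e^{-\gamma m},
\]
where the last two steps use $\gamma\to\infty$. Sum over $m\ge1$.
\end{proof}

\begin{lemma}[Clean-Up]\label{lem:clean}
If the conclusions of Lemmas \ref{lem:sweep} and \ref{lem:exp} hold, then $E_\tau=\Sc\cap I$, and hence $\Lc=\Lc^*$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G3}(a), an isolated defective outside $E_{t+1}$ has more than $\alpha\gamma$ unshared tests that contain an item of $E_t\cap F$. These items occupy at most $\gamma f_t$ tests, so $m_{t+1}\le f_t/\alpha$.

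An item of $E_{t+1}\cap F$ has at least $2\alpha\gamma$ tests that each contain a defective outside $E_t$. It is not covered by $\Sc\setminus I$, so it is covered by $(\Sc\cap I)\setminus E_t$. Hence $f_{t+1}\le\alpha m_t/2$ whenever $m_t\le m^*$.

We have $m_0\le m^*$ and $m_1\le f_0/\alpha\le m^*$. By induction, $m_{t+2}\le m_t/2$ for all $t$. Since $m^*<k$, it follows that $m_{\tau-1}=m_\tau=0$, and then $f_\tau=0$.
\end{proof}

\subsection{Number of Tests, Error Probability, and Decoding Time}

\begin{itemize}
\item \textbf{Number of tests.} We have $T=(\ell+\gamma-1)W=(1+o(1))\gamma kB$.
\item \textbf{Error probability.} The quantity $kB^{-\gamma}$ equals $e^{-\epsilon\gamma}$ in case (ii), and is $n^{-\Omega(1)}$ in the other cases, where $\nu>\theta$. Also $n^{-\Omega(1)}=e^{-\omega(\gamma)}$. A union bound over the failure of Lemma \ref{lem:DD} and, in case (i), the event $\Lc\ne\Lc^*$ (Lemmas \ref{lem:G3}--\ref{lem:clean}) gives $e^{-\Omega(\gamma)}$.
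\item \textbf{Decoding time.} On $\Gc_1$, the search visits at most $Kn^\xi$ nodes and finds at most $\ell Kn^\xi$ positive halves. Sorting them by key produces the at most $\ell Kn^{2\xi}$ survivors, and sorting $\PD$ by tree identifies $I$. With one counter per test, the sweep, each clean-up round, and the DD step each take time $O(\gamma|\PD|+T)$. The total is at most $Kn^{2\xi+o(1)}$. By \eqref{eq:par} and $\sigma+2\xi\le\epsilon/2$, this is within the stated bound. \qed
\end{itemize}

\section{Proof of Theorem \ref{thm:noisy} (Noisy Setting)}\label{app:noisy}

Choose an even $s\ge\max\{4,2c\}$, and then $\lambda>0$ with $2(2\lambda)^{1/4}\le2^{-s-2}$. This fixes $d$. Finally, choose $q\in(0,\lambda]$ so small that
\begin{equation}\label{eq:q}
4d\sqrt q\le2^{-s-2},\qquad(2q)^\beta\le\tfrac14,\qquad8\sqrt{2q}\le8^{-s}.
\end{equation}
Let $n$ be large. We repeatedly use the following union bound: if $N$ events are such that any $j$ of them occur together with probability at most $a^j$, where $a\le1$, then
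\begin{equation}\label{eq:tail}
\PP[\text{at least }\mu N\text{ of them occur}]\le2^Na^{\mu N}.
\end{equation}

The number of defectives in a bin is binomial with mean at most $L$. Since $s+2\ge6$, the Chernoff bound shows that it exceeds $(s+2)L$ with probability at most $2^{-(s+2)L}=n^{-s-2}$. We therefore condition on an assignment to bins in which each bin has at most $m$ defectives, at a cost of $n^{-s-1}$ in probability. Under this conditioning, different bins are independent, as are the four families of tests in a bin.

Fix a bin, and let $S$ be its set of defectives. In any layer, $S$ occupies at most $m\le qW$ tests. A non-defective item, bucket or node placed at random therefore has a positive outcome with probability at most $2q$.

\subsection{Analysis of Verification and the Completeness Check}

\begin{lemma}[Verification]\label{lem:ver}
With probability $1-O(n^{-s-1})$, the verified items of the bin are exactly those of $S$.
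\end{lemma}

\begin{proof}
For any item, each layer gives a misleading outcome with probability at most $2q$, independently. By \eqref{eq:tail}, the item is misclassified with probability at most $2^L(2q)^{L/2}\le n^{-s-2}$.
\end{proof}

\begin{lemma}[Completeness Check]\label{lem:check}
With probability $1-O(n^{-s-1})$, \textsc{Check} accepts $S$ and rejects every proper subset of $S$.
\end{lemma}

\begin{proof}
When $X=S$, every unexplained test has been flipped. There are at most $Wd^L$ walks, and $W=O(L)\le2^L$. By \eqref{eq:tail} and \eqref{eq:q}, the probability that some walk meets $L/2$ flipped tests is at most $(4d\sqrt q)^L\le n^{-s-2}$.

Now fix $x\in S$, and condition on the walks of the other defectives. Let $U_j$ be the set of their tests in layer $j$, so that $|U_j|\le qW$. We use the standard hitting estimate for expander walks \cite{AKS,HLW}. Let $P$ be the transition matrix of $H$, let $\mathbf u$ be the constant unit vector, and let $\Pi_j$ be the coordinate projection onto $U_j$. Then $\|\Pi_j\mathbf u\|\le\sqrt q$, and $\|P^t-\mathbf u\mathbf u^{\mathsf T}\|\le\lambda$ for $t\ge1$. Hence $\|\Pi_iP^t\Pi_j\|\le q+\lambda$. For any $j_1<\dots<j_r$, the walk of $x$ satisfies
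\[
\PP[v_{j_1}\in U_{j_1},\dots,v_{j_r}\in U_{j_r}]
=\mathbf u^{\mathsf T}\Pi_{j_1}P^{j_2-j_1}\Pi_{j_2}\cdots P^{j_r-j_{r-1}}\Pi_{j_r}\mathbf u
\le q(q+\lambda)^{r-1}\le(2\lambda)^r.
\]
By \eqref{eq:tail}, the probability that at least $L/4$ tests of $x$ contain another defective is at most $2^L(2\lambda)^{L/4}\le n^{-s-2}$. The same bound holds for at least $L/4$ of its tests being flipped. Outside these events, more than $L/2$ tests on the walk of $x$ are positive and contain no other defective. These tests are unexplained for \emph{every} $X\subseteq S\setminus\{x\}$. A union bound over $x\in S$ completes the proof.
\end{proof}

\subsection{Analysis of the Quick Decoder and the Tree Search}

Let $\Phi$ be the event that some element of $S$ is not a candidate in any trial of \textsc{Quick}. This event depends only on the quick tests.

\begin{lemma}[Quick Decoder]\label{lem:quick}
\textsc{Quick} takes time $O(mL)$, and $\PP[\Phi]=O(L^{-s-2})$.
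\end{lemma}

\begin{proof}
A trial reads $mw^2=O(mL)$ occupancy outcomes, and decodes and verifies at most $m$ words in time $O(L)$ each. Removing duplicates takes time $O(m^2)=O(mL)$.

Fix $x\in S$ and a trial. Another defective lies in the bucket of $x$ with probability at most $1/w$. By \eqref{eq:tail}, the marked buckets are exactly those containing defectives, except with probability $mw\,2^w(2q)^{w/2}\le mw2^{-w}=o(1/w)$. Given an assignment to buckets in which $x$ is the only defective in its bucket, each code outcome of that bucket differs from the corresponding bit of $\mathrm{Enc}(x)$ with probability at most $2q$, independently. Decoding then fails with probability at most $2^{L'}(2q)^{\beta L'}\le2^{-L}$.

So a trial misses $x$ with probability at most $2/\sqrt L$. The trials are independent, and hence $\PP[\Phi]\le m(2/\sqrt L)^{2s+6}=O(L^{-s-2})$.
\end{proof}

If $S=\emptyset$, then $\Phi$ cannot occur, and we set $R=1$. Otherwise, let $R$ be the least $r$ for which \textsc{Search}$(r)$ does not abort and every element of $S$ lies below its final list. This depends only on the tree tests. We have $R\le L+1$, because \textsc{Search}$(L+1)$ keeps the root.

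\begin{lemma}[Tree Search]\label{lem:search}
\textsc{Search}$(r)$ takes time $O(mL4^r)$, and $\E[4^{sR}]=O(L^2)$.
\end{lemma}

\begin{proof}
There are at most $L$ steps, each exploring $O(2^r)$ nodes below each of at most $m2^r$ listed nodes. At the end, at most $m4^r$ leaves are checked, in time $O(L)$ each.

Assume $S\ne\emptyset$, so that the root is defective. Call a downward path of $r$ nodes a \emph{segment} if it starts just below a depth divisible by $r$. Consider two conditions.
\begin{enumerate}
\item[(a)] Every segment of defective nodes has at least $r/2$ positive outcomes.
\item[(b)] Let $v$ be any non-defective node at a depth divisible by $r$ whose ancestor $r$ levels up is defective. Then every segment just below $v$ has fewer than $r/2$ positive outcomes.
\end{enumerate}
Under (b), induction shows that every node listed after a step lies $r$ levels below a defective node. So the list has at most $m2^r$ nodes, and the search does not abort. Under (a), it also retains all defective nodes. Hence (a) and (b) imply $R\le r$.

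Condition (a) concerns at most $mL$ segments, and (b) concerns at most $mL4^r$ segments, the latter consisting of non-defective nodes. The nodes of a segment lie in different layers, so by \eqref{eq:tail} each segment violates its condition with probability at most $2^r(2q)^{r/2}$. By \eqref{eq:q},
\[
\PP[R>r]\le2mL(8\sqrt{2q})^r\le2mL\,8^{-sr}.
\]
Therefore $\E[4^{sR}]\le4^s+\sum_{r\ge1}4^{s(r+1)}\cdot2mL\,8^{-sr}=O(mL)=O(L^2)$.
\end{proof}

\subsection{Number of Tests, Error Probability, and Decoding Time}

Let $\Gc$ be the event that every bin has at most $m$ defectives and satisfies the conclusions of Lemmas \ref{lem:ver} and \ref{lem:check}. Since $M\le n$, we have $\PP[\Gc]=1-O(n^{-s})$.

\begin{itemize}
\item \textbf{Number of tests.} Each bin has $O(L)$ layers of $O(m)$ tests, each repeated $O(1)$ times. Hence $T=O(MmL)=O(k\log n)$.

\item \textbf{Error probability.} On $\Gc$, every set $X$ computed for a bin is a subset of its defective set $S$, so \textsc{Check} accepts exactly when $X=S$. If $\Phi$ does not occur, \textsc{Quick} returns $S$. Otherwise the loop reaches $X=S$ no later than \textsc{Search}$(R)$. Thus $\Sh=\Sc$ on $\Gc$.

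\item \textbf{Decoding time.} \textsc{Check}$(X)$ takes time $O(|X|L+WdL)$, which is within the time bound of the subroutine that produced $X$. For bin $i$, let $Z_i=\mathbf 1_\Phi4^R$. Summing a geometric series over $r$, we find that on $\Gc$ the total time is
\begin{equation}\label{eq:time}
O\Big(mL\sum_{i=1}^M(1+Z_i)\Big).
\end{equation}
Condition on the assignment to bins as before. The $Z_i$ are then independent, and $\Phi$ and $R$ are independent within a bin. Lemmas \ref{lem:quick} and \ref{lem:search} give $\E Z_i^s=O(L^{-s})$, and in particular $\E Z_i\le1$. In the expansion of $\E(\sum_i(Z_i-\E Z_i))^s$, a term vanishes if some index appears exactly once. There are $O(M^{s/2})$ other terms, and each is $O(L^{-s})$ by H\"older's inequality. Since $ML\ge k$, Markov's inequality yields
\[
\PP\Big[\sum_iZ_i>2M\Big]=O(M^{-s/2}L^{-s})=O\big((kL)^{-s/2}\big).
\]
Also $n^{-s}\le(kL)^{-s/2}$. So the time is $O(MmL)=O(k\log n)$ with probability $1-O((k\log n)^{-c})$.

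Finally, \eqref{eq:time} has expectation $O(kL)$. On the complement of $\Gc$, the time is still $O(MmL4^L)=O(kLn^2)$, which contributes $O(kLn^{2-s})$ to the expectation. The expected time is therefore $O(k\log n)$. \qed
\end{itemize}

\end{document}
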